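# Beyond twin dynamic phase transitions: exact current statistics of large open quantum networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong symmetry divides an open quantum system into transport channels, whose competition makes the current statistics singular at two "twin" points. The standard example is the fully connected qubit network of Manzano and Hurtado, whose large-size behavior has been inferred only from numerical fits. Here we derive it rigorously. We obtain the current cumulant generating function of the large-spin sectors for all bath rates. For balanced baths, which include the case studied numerically, we find the thermodynamic limit of the whole network in closed form. The finite-size correction is $O(1/N)$, not of order $N^{-1/2}$ as proposed. The totally symmetric sector, previously identified with maximal current, is an insulator unless the baths are balanced. Finally, the picture of one maximal-current and one minimal-current phase is incomplete: outside a parameter set of codimension two, every large network has at least four dynamic phase transitions.

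## 1. Introduction

Directing the flow of energy through a quantum device requires a way to select among its steady states. Symmetry provides one. If a unitary operator commutes with the Hamiltonian and with all jump operators, the dynamics splits into sectors, each with its own steady state [1]. The sectors generally carry different currents, so the preparation of the system determines how well it conducts.

Manzano and Hurtado [2,3] showed that this structure also appears in current fluctuations. The cumulant generating function $\mu(\lambda)$ has a kink at $\lambda=0$ and, by the Gallavotti–Cohen symmetry, a twin kink at the affinity $\lambda=\epsilon$. They proposed a phase diagram in which the sector of minimal current dominates between the kinks and the sector of maximal current dominates outside. Their main example was a fully connected network of $N$ qubits, for which they noted the lack of an analytical solution. From numerical data they identified the maximal-current sector with the totally symmetric one. They also concluded that $\mu$ is independent of $N$ between the kinks and converges as $N^{-1/2}$ outside.

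Later work treated non-Abelian symmetries [4], joint activity-current statistics [5], and the rate function as an envelope over sectors [6]. Liu, Zhou and Gu [7] recently reduced this same network to its spin sectors and analyzed five spins, leaving the thermodynamic limit aside. Large-spin limits have been studied for central spin models [8,9] and for collective coupling to reservoirs [10]. To our knowledge, the current statistics of the large network has not been obtained before.

The purpose of this paper is to obtain it, and thereby to test the proposed phase diagram. The twin kinks survive the test, but the other conclusions above do not. Our method combines secular averaging [11] with perturbed test functions [12], as used for classical slow-fast large deviations [13].

Section 2 introduces the model, and Section 3 constructs approximate eigenmatrices of the tilted generator. Section 4 solves the large-spin sectors (Theorem 1), and Section 5 the thermodynamic limit (Theorem 2). Section 6 computes the average current (Theorem 3). Section 7 establishes the additional transitions (Theorem 4).

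## 2. The open quantum network

### 2.1 Model and current statistics

We consider an even number $N$ of qubits with Hamiltonian

$$H=h\sum_i\sigma_i^+\sigma_i^-+J\sum_{i<k}(\sigma_i^+\sigma_k^-+\sigma_i^-\sigma_k^+),\qquad J\neq0,$$

where $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$. We write $Z=\sigma^z$. Two terminal qubits $\nu=1,2$ have jump operators $\sqrt{a_\nu}\,\sigma_\nu^+$ and $\sqrt{b_\nu}\,\sigma_\nu^-$, with all rates positive. The remaining qubits form the bulk. Set

$$\Gamma_\nu=a_\nu+b_\nu,\quad d_\nu=a_\nu-b_\nu,\quad \Gamma=\Gamma_1+\Gamma_2,\quad d=d_1+d_2,$$

$$\epsilon=\ln\frac{a_1b_2}{a_2b_1}>0,\qquad q_*=\frac{a_1b_2-a_2b_1}{\Gamma}=\frac{d_1\Gamma_2-d_2\Gamma_1}{2\Gamma}.$$

We call the baths *balanced* if $d=0$. The parameters of Ref. [2] are balanced: $a_1=b_2=2$, $a_2=b_1=1$, $J=h=1$.

Let $Q_t$ be the net number of quanta injected by bath 1 up to time $t$. The mean of $e^{-\lambda Q_t}$ is $\mathrm{Tr}[\rho(0)e^{t\mathcal L_\lambda}1]$, where

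$$\mathcal L_\lambda X=i[H,X]+\sum_\nu\Big(a_\nu e^{-\lambda_\nu}\sigma_\nu^-X\sigma_\nu^++b_\nu e^{\lambda_\nu}\sigma_\nu^+X\sigma_\nu^--\tfrac12\{K_\nu,X\}\Big). \tag{1}$$

Here $\lambda_1=\lambda$, $\lambda_2=0$ and $K_\nu=(\Gamma_\nu-d_\nu Z_\nu)/2$. For full-rank $\rho(0)$, the growth rate of this mean is the leading eigenvalue $\mu(\lambda;N)$ of (1).

### 2.2 Some general properties of the sectors

Let $\mathbf S_b$ be the bulk spin, $\mathbf S=\mathbf S_b+(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$ and $M=S_z$. Then

$$H=J\mathbf S^2-JM^2+hM+\text{const}.$$

The bulk spin quantum number $j=0,\dots,N/2-1$ is conserved. Up to multiplicity, sector $j$ is $\mathbb C^4\otimes\mathbb C^{2j+1}$, and its generator does not depend on $N$ (see also [7]). If $\mu_j$ denotes its leading eigenvalue, then

$$\mu(\lambda;N)=\max_{j\le N/2-1}\mu_j(\lambda). \tag{2}$$

The pair-antisymmetric sector of [2,3] is $j=0$, and the totally symmetric one is $j=N/2-1$. The average currents are $q_j=-\mu_j'(0)$.

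We work in the algebra $\mathfrak M$ of sector operators commuting with $M$. It is invariant under $\mathcal L_\lambda$, and on it $[H,\cdot\,]=J[\mathbf S^2,\cdot\,]$. Writing $X=e^{-pM}Y$ replaces the jump weights in (1) by

$$A_\nu=a_\nu e^{-\lambda_\nu-p},\qquad B_\nu=b_\nu e^{\lambda_\nu+p}.$$

We call this the gauge $p$. With $T_\nu=A_\nu+B_\nu$ and $U_\nu=A_\nu-B_\nu$,

$$T_\nu^2-\Gamma_\nu^2=U_\nu^2-d_\nu^2. \tag{3}$$

**Lemma 1.**

(a) $\mu_j$ is a simple eigenvalue with a positive definite eigenmatrix in $\mathfrak M$. It is convex and real analytic in $\lambda$.

(b) $\mu_j(\lambda)=\mu_j(\epsilon-\lambda)$, and $\mu_j<0$ on $(0,\epsilon)$.

(c) If $X>0$ and $\mathcal L_\lambda X\le mX$, then $\mu_j\le m$.

(d) Let $X\in\mathfrak M$ be Hermitian with a positive eigenvalue, and let $W\ge0$ be a function of $M$. If $\mathcal L_\lambda X\ge(m+W)X$, then $\mu_j\ge m$.

*Proof.* (a) Suppose a subspace is invariant under the jump operators and $iH+\frac12\sum_\nu K_\nu$. It has the form $\mathbb C^4\otimes\mathcal V$ and is invariant under $H$. Hence $\mathcal V$ is invariant under $S_b^\pm$, and is trivial. The semigroup is therefore irreducible, so its leading eigenvalue is simple with a positive definite eigenmatrix [14]. Simplicity gives analyticity and, by covariance under rotations about $z$, commutation with $M$. Convexity holds for any limit of cumulant generating functions.

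(b) The map $(\lambda,p)\mapsto(\epsilon-\lambda,\ln(a_2/b_2)-p)$ exchanges $A_\nu$ and $B_\nu$. This gives the Hilbert–Schmidt adjoint with $H\to-H$, and complex conjugation undoes the sign change. The symmetry follows.

At the fixed point of this map, each dissipator is self-adjoint and nonpositive. Its kernel consists of $(a_\nu/b_\nu)^{Z_\nu/4}$ tensored with any operator on the other qubits. So $\mu_j(\epsilon/2)\le0$, and equality would force the eigenmatrix $Y$ to be a product of these two factors and a bulk factor, with $[H,Y]=0$. But the $\sigma_1^+\sigma_2^-$ component of $[H,\ln Y]$ is nonzero, because $\epsilon\ne0$. Convexity and $\mu_j(0)=0$ finish the argument.

(c) Positivity of the semigroup gives $e^{t\mathcal L_\lambda}X\le e^{mt}X$.

(d) The semigroup generated by $\mathcal L_\lambda-W$ is positive and is dominated by $e^{t\mathcal L_\lambda}$. Hence $e^{mt}X\le e^{t(\mathcal L_\lambda-W)}X\le\|X\|e^{t\mathcal L_\lambda}1$. Evaluate this in a vector on which $X$ is positive. ∎

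## 3. Averaging over the fast precession

In a large-spin sector the terminals precess rapidly about the bulk spin. The baths change the inclination of that spin only slowly.

### 3.1 Large-spin operator algebra

Put
$$\ell=j+1,\qquad \hbar=1/\ell,\qquad c=\hbar M\in[-1,1],\qquad \mathbf n=\hbar\mathbf S_b.$$
In the totally symmetric sector $2\ell=N$.

Operator estimates refer to the norm on each eigenspace ("level") of $M$. Constants are independent of $\ell$ and of the level, but may depend on $\lambda$, $J$ and the rates. We write $\simeq$ for equality up to $O(\hbar)$. To this accuracy, $\mathbf n$ is a commuting unit vector with $n_z=c$.

Let $P_S$ project on total spin $S\in\{j-1,j,j+1\}$, and define

$$\mathcal PF=\sum_SP_SFP_S,\qquad \mathcal RF=\sum_{S\ne S'}\frac{P_SFP_{S'}}{iJ[S(S+1)-S'(S'+1)]}.$$

For $F\in\mathfrak M$,

$$i[H,\mathcal RF]=F-\mathcal PF,\qquad \mathcal R=O(\hbar). \tag{4}$$

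With $\mathbf S'_\nu=\mathbf S-\boldsymbol\sigma_\nu/2$, introduce

$$\tau_\nu=\hbar\big(\boldsymbol\sigma_\nu\cdot\mathbf S'_\nu+\tfrac12\big),\qquad V_\nu=\tfrac{i\hbar}2[\mathbf S^2,Z_\nu]=\hbar(\mathbf S'_\nu\times\boldsymbol\sigma_\nu)_z.$$

The operator $\tau_\nu\simeq\mathbf n\cdot\boldsymbol\sigma_\nu$ commutes exactly with $\mathbf S$, and satisfies $\|\tau_\nu\|\le1$ and $\tau_\nu^2\simeq1$. Up to $O(\hbar)$, both $\tau_\nu$ and $V_\nu$ commute with the Pauli matrices of the other terminal, which we label $\bar\nu$. The Pauli algebra gives the exact identities

$$\sigma_\nu^\mp\tau_\nu\sigma_\nu^\pm=\pm(c\pm\hbar)\frac{1\mp Z_\nu}2,\qquad \{Z_\nu,\tau_\nu\}=2c,\qquad \sigma_\nu^\mp V_\nu\sigma_\nu^\pm=\{Z_\nu,V_\nu\}=0. \tag{5}$$

The Wigner–Eckart projection theorem states that $\mathcal PZ_\nu=M(\boldsymbol\sigma_\nu\cdot\mathbf S)/\mathbf S^2$. Since $\hbar^2\mathbf S^2=1+\hbar(\tau_1+\tau_2-1)+O(\hbar^2)$, this becomes

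$$\mathcal PZ_\nu=c\,\tau_\nu[1+\hbar(1-\tau_{\bar\nu})]+O(\hbar^2|c|). \tag{6}$$

The operator $Z_\nu$ changes $S$ by at most one, and the corresponding gaps of $\mathbf S^2$ are $2\ell+O(1)$. Also, $\mathcal P$ annihilates commutators with $\mathbf S^2$. Therefore

$$\mathcal RZ_\nu=-\frac{\hbar}{2J}V_\nu+O(\hbar^2),\qquad \mathcal PV_\nu=\mathcal P(Z_1V_2+V_1Z_2)=0. \tag{7}$$

Finally, let $Z_\nu^\perp=Z_\nu-c\tau_\nu$ and $\chi=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2-\tau_1\tau_2$. Splitting $Z_\nu$ into parts that raise and lower $S$ gives

$$2\mathcal P(Z_1^\perp Z_2^\perp)\simeq Z_1^\perp Z_2^\perp+V_1V_2\simeq(1-c^2)\chi. \tag{8}$$

The last step holds because $\hat z-c\mathbf n$ and $\hat z\times\mathbf n$ are orthogonal to each other and to $\mathbf n$, with squared length $1-c^2$.

### 3.2 The effective generator

With $u=1-c^2$, define

$$\Psi(c,p)=\psi_1+\psi_2,\qquad \psi_\nu=\frac{\xi_\nu-\Gamma_\nu}2,\qquad \xi_\nu=\frac{uT_\nu}2+\sqrt{\frac{u^2T_\nu^2}4+c^2\Gamma_\nu^2}. \tag{9}$$

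We drop the index $\nu$ in single-terminal formulas. From $\xi^2-uT\xi=c^2\Gamma^2$ we obtain

$$\frac\psi u=\frac{T\xi-\Gamma^2}{2(\xi+\Gamma)},\qquad \partial_T\frac\psi u=\frac{\xi}{4\xi-2uT}\ge\frac14.$$

Thus $\psi/u$ is smooth up to $u=0$ and has the sign of $T-\Gamma$. It is also convex in $T$, by (9). Since $\partial_p^2T=T$,

$$\partial_p^2(\Psi/u)\ge\tfrac14(T_1+T_2)\ge\tfrac12\sum_\nu\sqrt{a_\nu b_\nu}. \tag{10}$$

Hence $\Psi/u$ has a unique minimizer $\bar p(c)$, which is smooth and even in $c$. We write $E(c)=\Psi(c,\bar p(c))$, and note that $E(\pm1)=0$.

### 3.3 Approximate eigenmatrices

**Lemma 2.** Let $p(c)$ be smooth, $\Phi'=p$, and $D=\frac12(T_1+T_2)|_{p=p(0)}$. For large $\ell$ there is $Y\in\mathfrak M$ with $C^{-1}\le Y\le C$ such that $X=e^{-\ell\Phi(c)}Y$ obeys

$$\mathcal L_\lambda X=\Big[\Psi(c,p(c))-\tfrac\hbar2Dp'(0)\Big]X+e^{-\ell\Phi(c)}\,O(\hbar|c|+\hbar^2). \tag{11}$$

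In particular, the remainder lies between $\pm C'(\hbar|c|+\hbar^2)X$.

*Proof.* Since $\sigma_\nu^\mp g(c)=g(c\pm\hbar)\sigma_\nu^\mp$, we have $e^{\ell\Phi}\mathcal L_\lambda(e^{-\ell\Phi}Y)=i[H,Y]+\mathcal DY$. Here $\mathcal D=\mathcal D_1+\mathcal D_2$ and

$$\mathcal D_\nu Y=\big(1-\tfrac\hbar2p'\big)\big(A_\nu\sigma_\nu^-Y\sigma_\nu^++B_\nu\sigma_\nu^+Y\sigma_\nu^-\big)-\tfrac12\{K_\nu,Y\}+O(\hbar^2), \tag{12}$$

with $A_\nu,B_\nu$ evaluated at $p(c)$.

*Step 1: leading order.* For one terminal, (5) and (6) give

$$\mathcal P\mathcal D_\nu1\simeq\frac{T-\Gamma}2+\frac{c(d-U)}2\tau,\qquad \mathcal P\mathcal D_\nu\tau\simeq\frac{c(d+U)}2-\frac{\Gamma+c^2T}2\tau. \tag{13}$$

By (3), this $2\times2$ system has eigenvalue $\psi$ with eigenvector $1+x\tau$, where

$$x(c)=\frac{c(d-U)}{\xi+c^2T}.$$

We have $x(0)=0$. Also $|x|<1$, because $\xi+c^2T\ge|c|(T+\Gamma)$. The operator $\tau_{\bar\nu}$ is a spectator in (13) up to $O(\hbar)$. Hence

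$$Y_0=\tfrac12\{1+x_1\tau_1,\,1+x_2\tau_2\}$$

commutes with $H$, is uniformly positive for large $\ell$, and satisfies $\mathcal P\mathcal DY_0\simeq\Psi Y_0$.

*Step 2: secular corrections.* Write $\approx$ for equality up to $O(\hbar|c|+\hbar^2)$. With two exceptions, every $O(\hbar)$ error in Step 1 carries a factor $c$, $x_\nu(c)$ or $x_\nu(c\pm\hbar)$, and is negligible in this sense. The exceptions are:

- the factor $1-\hbar p'/2$ in (12), acting on the identity;
- the shift of $x_\nu$ by a jump at the other terminal, which gives $\frac\hbar2x_\nu'(0)\tau_\nu(U_{\bar\nu}-T_{\bar\nu}Z_{\bar\nu})$.

Since $\mathcal PZ_\nu=O(|c|)$, we find

$$\mathcal P\mathcal DY_0\approx\Psi Y_0-\tfrac\hbar2Dp'(0)+\hbar\sum_\nu e_\nu\tau_\nu,\qquad e_\nu=\tfrac12x_\nu'(0)U_{\bar\nu}.$$

By (13), $\mathcal P\mathcal D\tau_\nu=(\Psi-T_\nu/2)\tau_\nu+O(|c|+\hbar)$. So $Y_1=Y_0+2\hbar\sum_\nu e_\nu\tau_\nu/T_\nu$ satisfies

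$$\mathcal P\mathcal DY_1\approx\big[\Psi-\tfrac\hbar2Dp'(0)\big]Y_1. \tag{14}$$

*Step 3: oscillating terms.* Put $\beta_\nu=(d_\nu-U_\nu)/2$. Up to a scalar and $O(|c|+\hbar)$, we have $\mathcal DY_1=\sum_\nu\beta_\nu Z_\nu$. By (7),

$$Y_2:=-\mathcal R\mathcal DY_1\approx\frac{\hbar}{2J}\sum_\nu\beta_\nu V_\nu.$$

By (5),

$$\mathcal DV_\nu\simeq\big[\tfrac12(T_{\bar\nu}-\Gamma_{\bar\nu}-\Gamma_\nu)+\beta_{\bar\nu}Z_{\bar\nu}\big]V_\nu. \tag{15}$$

Using (7) again, $\mathcal P\mathcal DY_2\approx\frac\hbar{2J}\beta_1\beta_2\,\mathcal P(Z_1V_2+V_1Z_2)=0$.

Now set $Y=Y_1+Y_2-\mathcal R(\mathcal D-\Psi)Y_2$. The last term is $O(\hbar^2)$, and $Y\simeq Y_0$. Since $\mathcal PY_2=0$, Eq. (4) gives

$$i[H,Y]+\mathcal DY=\mathcal P\mathcal DY_1+\Psi Y_2+\mathcal P\mathcal DY_2+O(\hbar^2).$$

Together with (14), this is (11). ∎

## 4. Current statistics of large-spin sectors

Define

$$\mu_\infty(\lambda)=\max_{|c|\le1}\min_{p\in\mathbb R}\Psi(c,p),\qquad \mu_*(\lambda)=E(0)=\sqrt{(a_1e^{-\lambda}+a_2)(b_1e^\lambda+b_2)}-\frac\Gamma2. \tag{16}$$

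Clearly $\mu_\infty\ge\max(0,\mu_*)$. The minimizer $p_*=\bar p(0)$ is fixed by $U_1+U_2=0$. We write $T_\nu^*=T_\nu(p_*)$.

**Theorem 1.** For all rates, all $J\ne0$ and each real $\lambda$:

(i) $|\mu_j(\lambda)-\mu_\infty(\lambda)|\le C/\ell$.

(ii) If $T_\nu^*>\Gamma_\nu$ for both terminals, then

$$\mu_j(\lambda)=\mu_*(\lambda)-\frac{\Omega(\lambda)}{2\ell}+o(1/\ell),\qquad \Omega^2=\frac{T_1^*+T_2^*}2\sum_\nu\Big(T_\nu^*-\frac{\Gamma_\nu^2}{T_\nu^*}\Big). \tag{17}$$

*Proof.* Lemma 2 with $p=\bar p$, together with Lemma 1(c), gives $\mu_j\le\mu_\infty+C\hbar$. A large constant $p$ makes $\Psi\ge0$, so Lemma 1(d) gives $\mu_j\ge-C\hbar$. This proves (i) when $\mu_\infty=0$. Otherwise $E$ attains its maximum at some $c_1\in(-1,1)$, and we need a test operator localized there.

*Localization.* Fix $k,\omega,r>0$ and put $W=\omega(c-c_1)^2$. Let $X_1$ and $X_2$ be given by Lemma 2 for $p=\bar p+k(c-c_1)$ and $p=\bar p$ respectively, with $\Phi(c_1)=0$ in both cases. Suppose that

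$$\mathcal L_\lambda X_1\ge(m+W)X_1\quad\text{for }|c-c_1|\le r,\qquad m=\mu_\infty+O(\hbar). \tag{18}$$

We claim that $\mu_j\ge m-\hbar^2$ for large $\ell$. Take

$$X=X_1-e^{-\ell kr^2/4}X_2,\qquad \mathcal M=\mathcal L_\lambda-m+\hbar^2-W.$$

The second term of $X$, relative to the first, has size $\exp[\ell k((c-c_1)^2/2-r^2/4)]$. On every level, $\mathcal MX_i$ lies between $\pm CX_i$. Moreover,

- $\mathcal MX_1\ge\hbar^2X_1$ for $|c-c_1|\le r$, by (18);
- $-\mathcal MX_2\ge(\omega r^2/4-C\hbar)X_2$ for $|c-c_1|\ge r/2$, since $E\le\mu_\infty$.

For $|c-c_1|\le r/2$ the first term of $X$ dominates exponentially, and for $|c-c_1|\ge r$ the second does. In between, both contribute nonnegatively to $\mathcal MX$. Thus $\mathcal MX\ge0$ on all levels, while $X>0$ near $c_1$. Lemma 1(d) proves the claim.

*Part (i).* Choose $r$ so that $[c_1-r,c_1+r]\subset(-1,1)$. On this interval $E\ge\mu_\infty-C(c-c_1)^2$. By (10), a large enough $k$ gives $\Psi(c,\bar p+k(c-c_1))\ge\mu_\infty+W$ there. So (18) holds with $m=\mu_\infty-C\hbar$.

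*Part (ii).* For $T\ge\Gamma$, the square root in (9) is convex in $u$, so $\psi\le u(T-\Gamma)/2$. Hence

$$E(c)\le\Psi(c,p_*)\le(1-c^2)\mu_*,\qquad\mu_*>0. \tag{19}$$

Thus $\mu_\infty=\mu_*$ and $c_1=0$. At $u=1$ we have $\partial_u\psi=(T-\Gamma^2/T)/2$. With $\kappa=\sum_\nu(T_\nu^*-\Gamma_\nu^2/T_\nu^*)$ and $D=(T_1^*+T_2^*)/2$, this gives

$$\Psi(c,\bar p+kc)=\mu_*+\tfrac12(Dk^2-\kappa)c^2+O(|c|^3).$$

If $k>\sqrt{\kappa/D}$, choose $\omega$ and $r$ small. The positive quadratic term absorbs both $W$ and the error $C\hbar|c|$ in (11), at a cost $O(\hbar^2)$. So (18) holds with $m=\mu_*-\hbar Dk/2-C\hbar^2$.

If $0<k<\sqrt{\kappa/D}$, use $p=\bar p+kc\,\zeta(c)$. Here $0\le\zeta\le1$ is a smooth cutoff of small support, equal to one near zero. By (19), $\Psi\le\mu_*-\omega'c^2$ on all of $[-1,1]$ for some $\omega'>0$. Lemma 1(c) then gives $\mu_j\le\mu_*-\hbar Dk/2+C\hbar^2$.

Letting $k\to\sqrt{\kappa/D}$ from both sides proves (17), since $\Omega^2=\kappa D$. ∎

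## 5. Thermodynamic limit and finite-size scaling

We now take the maximum over sectors in (2).

**Theorem 2.**

(i) For all rates and $0\le\lambda\le\epsilon$, we have $-C/N\le\mu(\lambda;N)\le0$.

(ii) For balanced baths and $\lambda\notin[0,\epsilon]$,

$$\mu(\lambda;N)=\mu_*(\lambda)-\frac{\Omega(\lambda)}N+o(1/N),\qquad\Omega(\lambda)>0. \tag{20}$$

For balanced baths the thermodynamic limit is therefore $\max(0,\mu_*)$, independently of $J$ and $h$.

*Proof.* Part (i) follows from Lemma 1(b), Theorem 1(i) and $\mu_\infty\ge0$.

For (ii), work in the gauge $p_*$, where $U_1=-U_2$ and $d_1=-d_2$. By (3), the two numbers $T_\nu^*-\Gamma_\nu$ have the same sign. Their sum is $2\mu_*$, which by (16) is positive exactly for $\lambda\notin[0,\epsilon]$. So Theorem 1(ii) applies, and $|U_\nu|>|d_\nu|$.

It remains to show that $\mu_j<\mu_*$ for every fixed $j$. We use an elementary trace estimate, for which we claim no novelty; compare the bound on free-fermion average currents in [15].

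Define $\theta\in(0,1)$ by $(1-2\theta)U_\nu=d_\nu$, which is the same condition for both terminals. Normalize the eigenmatrix as $Y=\varrho^\theta$ with $\mathrm{Tr}\,\varrho=1$, and put $z_\nu=\mathrm{Tr}(\varrho Z_\nu)$. Young's inequality in an eigenbasis of $\varrho$ gives

$$\mathrm{Tr}(\varrho^{1-\theta}\sigma_\nu^\mp\varrho^\theta\sigma_\nu^\pm)\le\tfrac12\pm(\theta-\tfrac12)z_\nu,$$

with equality only if $[\varrho,\sigma_\nu^\pm]=0$. Multiply the eigenvalue equation by $\varrho^{1-\theta}$ and take the trace. The commutator drops out, the terms in $z_\nu$ cancel, and we obtain $\mu_j\le\mu_*$.

If equality held, $Y$ would commute with both terminals. The eigenvalue equation would then read

$$i[H,Y]+\tfrac12Y\sum_\nu(d_\nu-U_\nu)Z_\nu=0.$$

Tracing against $Y^{-1}Z_1$ gives $U_1=d_1$, a contradiction.

So any finite set of sectors stays a fixed distance below $\mu_*$. The others obey (17) with $2\ell\le N$, and the value $2\ell=N$ is attained. This proves (20). ∎

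For the parameters of Ref. [2], put $T=2e^{-\lambda/2}+e^{\lambda/2}$. Then

$$\mu(\lambda;N)=\begin{cases}T-3-\sqrt{2(T^2-9)}\,/N+o(1/N),&\lambda\notin[0,\ln4],\\[2pt] O(1/N),&\lambda\in[0,\ln4].\end{cases}$$

The proposed $N^{-1/2}$ law is thus not the asymptotic one. Nor is $\mu(\lambda;N)$ independent of $N$ between the kinks: it rises from the strictly negative two-qubit value $\mu_0$ to zero.

The current large deviation function also converges. It equals $\max_jG_j(q)$, where $G_j(q)=\inf_\lambda[\mu_j(\lambda)+\lambda q]$ [6]. It therefore lies between the Legendre transforms of $\mu_{N/2-1}$ and $\mu(\cdot\,;N)$. For balanced baths, both of these convex functions converge to the superlinear function $\max(0,\mu_*)$, so their transforms converge too. Since $\mu_*'(0)=-q_*$, the limit satisfies

$$G(q)=0\quad(0\le q\le q_*),\qquad G(q)=\epsilon q\quad(-q_*\le q\le0).$$

Reference [3] left open whether the coexistence regions are affine or non-convex. In this limit they are affine. They already appear in the totally symmetric sector alone, which is irreducible at every finite $N$.

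## 6. The average current

The limit $j\to\infty$ need not commute with differentiation at $\lambda=0$, so the average current needs a separate calculation. Put

$$\gamma(c)=\frac{1-c^2}{1+c^2},\qquad s(c)=\frac{2c}{1+c^2},\qquad m_\nu(c)=\frac{d_\nu}{\Gamma_\nu}\,s(c).$$

**Theorem 3.**

(i) If $d\ne0$, then

$$q_j=\frac{a_1b_2-a_2b_1}{2\ell\,|d|}+o(1/\ell). \tag{21}$$

(ii) If $d=0$, then $q_j=q_*\bar\gamma+O(1/\ell)$, where $\eta=d_1^2/(\Gamma_1\Gamma_2)$ and

$$\bar\gamma=\frac{\int_{-1}^1\gamma w\,dc}{\int_{-1}^1w\,dc},\qquad w(c)=\exp\Big[-\int_0^{\gamma(c)}\frac{2\eta(1-y)}{1+\eta y(1-y)}\,dy\Big]. \tag{22}$$

Since $w$ decreases with $\gamma$ and $e^{-\eta}\le w\le1$, it follows that

$$e^{-\eta}(\pi/2-1)\le\bar\gamma\le\pi/2-1. \tag{23}$$

The proof occupies the rest of this section. We set $\lambda=p=0$ and write $\langle\cdot\rangle$ for the steady state of sector $j$. With $I_\nu=(d_\nu-\Gamma_\nu Z_\nu)/2$, we have $q_j=\langle I_1\rangle=-\langle I_2\rangle$.

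### 6.1 Local equilibrium of the terminals

Stationarity and (4) give, for $F\in\mathfrak M$,

$$\langle F\rangle=\langle\mathcal PF\rangle-\langle\mathcal D\mathcal RF\rangle,\qquad\langle\mathcal D\mathcal PF\rangle=0. \tag{24}$$

Let $r_\nu=\Gamma_\nu(1+c^2)/2$. By (13), up to $O(\hbar)$, the map $\mathcal P\mathcal D$ multiplies $\tau_\nu-m_\nu$ by $-r_\nu$. It multiplies $(\tau_1-m_1)(\tau_2-m_2)$ by $-(r_1+r_2)$.

Next, $\mathcal D_\nu\boldsymbol\sigma_\nu=d_\nu\hat z-\frac12\Gamma_\nu(\boldsymbol\sigma_\nu+Z_\nu\hat z)$, so

$$\mathcal D_1\chi\simeq d_1Z_2^\perp-\tfrac12\Gamma_1(\chi+Z_1Z_2^\perp).$$

By (8), $\mathcal P\mathcal D$ multiplies $\chi$ by $-\frac14(\Gamma_1+\Gamma_2)(3-c^2)$.

All these multipliers are strictly negative. By (24), each of the corresponding operators, times any smooth function of $c$, has mean $O(\hbar)$. Combining this with (6) and (8) gives the following rule. In the mean of a smooth function of $c$ times at most one factor from each terminal, we may replace

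$$\tau_\nu\to m_\nu,\qquad Z_\nu\to cm_\nu,\qquad\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\to m_1m_2, \tag{25}$$

with error $O(\hbar)$. In particular, $I_\nu\to d_\nu\gamma/2$ and $K_\nu\to\bar K_\nu:=\frac12[\Gamma_\nu-(1-\gamma)d_\nu^2/\Gamma_\nu]$.

### 6.2 The current to next order

For smooth $g(c)$, Eq. (5) and the formula for $\mathcal D_2\boldsymbol\sigma_2$ give

$$\mathcal D_1(g\tau_1)=cgI_1+\hbar(cg)'K_1-\tfrac12g(\Gamma_1\tau_1-d_1c)+O(\hbar^2),$$

$$\mathcal D_2(g\tau_1)=\hbar g'I_2\tau_1+\tfrac\hbar2g\big[d_2Z_1-\tfrac12\Gamma_2(\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2+Z_1Z_2)\big]+O(\hbar^2).$$

The square bracket vanishes under (25). So $\langle\mathcal D(g\tau_1)\rangle=0$ becomes

$$\langle cgI_1\rangle=\tfrac12\langle g(\Gamma_1\tau_1-d_1c)\rangle-\hbar\langle(cg)'\bar K_1+\tfrac12d_2g'\gamma m_1\rangle+O(\hbar^2). \tag{26}$$

For smooth $f(c)$, Eqs. (7) and (15) give $\mathcal D\mathcal R(fZ_1)=\frac{\hbar\Gamma_1}{4J}fV_1+O(\hbar^2)$. Moreover $\langle fV_1\rangle=O(\hbar)$, because $\mathcal PV_1=0$. Hence (24) and (6) yield

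$$\langle fI_1\rangle=\tfrac12\langle f(d_1-\Gamma_1c\tau_1)\rangle-\tfrac\hbar2\Gamma_1\langle fcm_1(1-m_2)\rangle+O(\hbar^2). \tag{27}$$

Take $f=\phi/(1+c^2)$ and $g=cf$, and add (26) and (27). The terms in $\tau_1$ cancel. For either terminal and any smooth $\phi(c)$,

$$\langle\phi I_\nu\rangle=\tfrac12d_\nu\langle\phi\gamma\rangle-\hbar\langle\Lambda_\nu\rangle+O(\hbar^2), \tag{28}$$

$$\Lambda_\nu=\tfrac12[(1-\gamma)\phi]'\bar K_\nu+\frac{d_1d_2}{4\Gamma_\nu}\gamma s\,(s\phi)'+\frac{d_\nu}4s^2(1-m_{\bar\nu})\phi.$$

Stationarity applied to an antiderivative of $\phi$ gives $\langle\phi(I_1+I_2)\rangle+\frac\hbar2\langle\phi'(\bar K_1+\bar K_2)\rangle=O(\hbar^2)$. Therefore

$$\tfrac d2\langle\phi\gamma\rangle=\hbar\big\langle\Lambda_1+\Lambda_2-\tfrac12\phi'(\bar K_1+\bar K_2)\big\rangle+O(\hbar^2). \tag{29}$$

### 6.3 Balanced baths

Let $d=0$ and $R=1+\eta\gamma(1-\gamma)$. Use $s^2=1-\gamma^2$, $\gamma'=-s(1+\gamma)$ and $\bar K_1+\bar K_2=\frac\Gamma2[1-\eta(1-\gamma)]$. Equation (29) then reduces to

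$$\big\langle\gamma R\phi'+\gamma'(1-\eta\gamma^2)\phi\big\rangle=O(\hbar).$$

By (22), the expression in brackets equals $(\gamma Rw\phi)'/w$. Choose

$$\phi(c)=\frac1{\gamma Rw}\int_{-1}^c(\gamma-\bar\gamma)\,w\,dc'.$$

This is smooth on $[-1,1]$, since the integral vanishes at both simple zeros of $\gamma$. We obtain $\langle\gamma\rangle=\bar\gamma+O(\hbar)$. Equation (28) with $\phi=1$, together with $q_*=d_1/2$, proves (ii).

### 6.4 Unbalanced baths

Flipping all spins and exchanging the terminals preserves $q_j$ and reverses $d$. So we may assume $d<0$.

With $\phi=1$, Eq. (29) gives $\langle\gamma\rangle=O(\hbar)$. Every limit of the distribution of $c$ is therefore supported on $c=\pm1$, with some weights $\pi_\pm$. If $\phi=1$ near one of these points, then at that point

$$\Lambda_\nu=\pm\tfrac14\Gamma_\nu+\tfrac14d_\nu(1-m_1-m_2). \tag{30}$$

Take $\phi\ge0$ equal to one near $c=1$ and zero for $c\le0$. For $c\ge0$, the bound $M\le S$ implies

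$$\gamma\ge1-c\ge\hbar(\ell-S),\qquad \ell-S\simeq1-\tfrac12(\tau_1+\tau_2).$$

By (25), it follows that $\langle\phi\gamma\rangle\ge\hbar\pi_+[1-\frac12(m_1+m_2)|_{c=1}]+o(\hbar)$. Inserting this and (30) into (29) gives $\pi_+(d-\Gamma)\ge0$. Hence $\pi_+=0$.

Finally, use (28) with $\phi=1$, and (30) at $c=-1$:

$$d\,q_j=\langle d_2I_1-d_1I_2\rangle=\tfrac\hbar4(d_2\Gamma_1-d_1\Gamma_2)+o(\hbar).$$

This is (21). ∎

Physically, any imbalance drives the bulk spin to a pole, where the terminals can hardly exchange quanta with it. The totally symmetric sector then conducts only as $1/N$.

## 7. Further dynamic phase transitions

Sector $j=0$ is a pair of coupled qubits. Its steady occupations are $n_1=(a_1-q_0)/\Gamma_1$ and $n_2=(a_2+q_0)/\Gamma_2$. Stationarity of the hopping current gives $q_0=4J^2(n_1-n_2)/\Gamma$. Hence

$$q_0=q_*\,\frac{4J^2}{4J^2+\Gamma_1\Gamma_2}.$$

Let $q_\infty=\lim_jq_j$, which is given by Theorem 3. The equality $q_0=q_\infty$ requires both balanced baths and one particular value of $|J|$.

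**Theorem 4.** Suppose $q_0\ne q_\infty$. For all large $N$, the function $\mu(\cdot\,;N)$ has kinks at $0$ and $\epsilon$. It is also non-analytic at two further points $\lambda_N$ and $\epsilon-\lambda_N$.

(i) If $q_0<q_\infty$, then $0<\lambda_N<\epsilon/2$, and $\lambda_N$ can be chosen to tend to zero.

(ii) If $q_0>q_\infty$, then $\lambda_N<0$. This case includes all unbalanced baths.

*Proof.* The kinks follow from $q_0\ne q_{N/2-1}$, as in [2,3]. The $\mu_j$ are analytic, so a single sector gives the maximum in (2) on each side of the origin. It has minimal current on the right and maximal current on the left.

(i) The set $\mathcal J=\{j:q_j\le q_0\}$ is finite. Fix $\lambda_0\in(0,\epsilon/2)$. Lemma 1(b) and Theorem 2(i) give

$$\max_{j\in\mathcal J}\mu_j(\lambda_0)<0=\lim_{N\to\infty}\mu(\lambda_0;N).$$

For large $N$, the function $\mu(\cdot\,;N)$ thus agrees with some $\mu_j$, $j\in\mathcal J$, just to the right of zero, but not at $\lambda_0$. By the identity theorem it cannot be analytic throughout $(0,\lambda_0)$.

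(ii) Now $\mathcal J=\{j:q_j\ge q_0\}$ is finite. Use the gauge $p=-\lambda/2$ and let $\lambda\to-\infty$ at fixed $j$. The generator multiplied by $e^{\lambda/2}$ converges to

$$Y\mapsto a_1\sigma_1^-Y\sigma_1^++b_2\sigma_2^+Y\sigma_2^-.$$

This map is nilpotent, so $e^{\lambda/2}\mu_j\to0$. On the other hand, $\mu_\infty\ge\mu_*$ and $e^{\lambda/2}\mu_*\to\sqrt{a_1b_2}$. Hence some $\lambda_0<0$ satisfies $\max_{j\in\mathcal J}\mu_j(\lambda_0)<\mu_\infty(\lambda_0)$. By Theorem 1(i), no sector in $\mathcal J$ dominates at $\lambda_0$ for large $N$. The identity theorem applies as before.

In both cases, Lemma 1(b) supplies the mirror point. ∎

For the parameters of Ref. [2], we have $q_0=2/13$ and $\eta=1/9$. Equation (23) gives $0.25<q_\infty<0.29$, so case (i) applies. The sector of minimal average current then dominates only in shrinking windows next to the twin kinks. With the same baths and large enough $|J|$, case (ii) applies, and the pair-antisymmetric sector carries more current than the totally symmetric one.

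## 8. Summary and conclusions

We have determined the large-size current statistics of the fully connected open qubit network. The large-spin sectors obey the max-min formula (16) for all rates. For balanced baths the whole network has the limit $\max(0,\mu_*)$, with the correction (20) outside the twin kinks. The average current of the totally symmetric sector tends to the explicit value (22) at balance, and vanishes as (21) otherwise.

These results change the proposed phase diagram. Ranking sectors by average current identifies the dominant one only near $\lambda=0$ and $\lambda=\epsilon$. Farther away, other sectors take over at additional transitions. For transport control, they also show that the symmetric preparation acts as an "on" state in a large network only when the baths are balanced.

Several questions remain open. For unbalanced baths outside $[0,\epsilon]$, the limit $\sup_j\mu_j$ can involve sectors of finite spin, and we have no closed form for it. We have not computed the amplitude of the $O(1/N)$ correction inside $(0,\epsilon)$. Theorem 4 gives a lower bound on the number of transitions, but determines neither their exact number nor the order of the new ones.

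## Appendix: Glossary

- $j$, $\ell=j+1$, $\hbar=1/\ell$: bulk spin and expansion parameter.
- $c=\hbar M$: scaled magnetization.
- $\tau_\nu$: polarization of terminal $\nu$ along the bulk spin.
- $\mathcal P$, $\mathcal R$: secular projection and inverse of $i[H,\cdot\,]$ on its kernel.
- $\mu_j$, $q_j$: generating function and average current of sector $j$.
- $\mu_\infty$, $q_\infty$: their large-spin limits.
- $\mu_*$: value of $\min_p\Psi$ at $c=0$.
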